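\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[centering, hmargin=1.1in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\cst}[1]{{\llbracket #1 \rrbracket}}
\newcommand{\eulerian}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\begin{document}

\title{Laurent Polynomials and Regular Sequences}
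\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Sturmfels asks whether the constant terms of the powers of a generic
  Laurent polynomial, with exponents between $-m$ and $n$, form a
  regular sequence.  We prove that any collection of at most $(m+n)/2$
  of them is a regular sequence generating a radical ideal, and that
  the ideal is prime when the inequality is strict.  For arbitrary
  powers, this threshold is optimal.  It follows unconditionally that
  Eulerian numbers give the cycle classes of the associated varieties.
  We also prove Sturmfels's conjecture on the first $m+n$ powers for
  infinite families of sparse Laurent polynomials.  In general, that
  conjecture remains open.
\end{abstract}

\maketitle

\section{Motivation and Statement of Theorems}
\label{s:intro}

\noindent
Fix positive integers $m$ and $n$, set $N := m+n$, and let
\begin{equation}
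  \tag{$\spadesuit$}
  \label{e:affine}
  f(z) := z^{-m} + x_{-m+1} \, z^{-m+1} + \dotsb + x_{n-1} \, z^{n-1} + z^{n}.
\end{equation}
The constant term $\cst{f^k}$ of the $k$-th power of $f$ is an element
of $A := \CC[x_{-m+1}, \dotsc, x_{n-1}]$.  By a theorem of Duistermaat
and van der Kallen~\cite{DvdK}, these infinitely many polynomials have
no common zero.  Sturmfels~\cite[\S2.5]{Sturmfels} raises the problem
of making this effective, and Erman, Smith, and
V\'arilly-Alvarado~\cite{ESV} formulate the expected answer as follows.

\begin{conjecture}
  \label{c:sturmfels}
  The ideal $\langle \cst{f^1}, \dotsc, \cst{f^{N}} \rangle$ is all of
  $A$.
\end{conjecture}

\noindent
Granting the conjecture, they show that the first $N-1$ constant terms
meet properly, in a finite scheme whose degree is the Eulerian number
$\eulerian{N-1}{m-1}$.  Here $\eulerian{k}{\ell}$ counts the
permutations of $k$ letters having $\ell$ ascents.  Liu~\cite{Liu}
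derives the same count from Bernstein's theorem.  Both computations
apply to general equations of the appropriate degrees, and neither
shows that the constant terms themselves intersect properly.  We know
of no earlier result that does so, for all $m$ and $n$, for a positive
proportion of the sequence.

Our main theorem establishes this for half of the sequence.  In fact,
the powers may be chosen at will.

\begin{theorem}
  \label{t:main}
  Let $k_1, \dotsc, k_j$ be distinct positive integers and let
  $I := \langle \cst{f^{k_1}}, \dotsc, \cst{f^{k_j}} \rangle$.
  \begin{enumerate}
  \item[(a)] If $2j \leq m+n$, then $\cst{f^{k_1}}, \dotsc,
    \cst{f^{k_j}}$ is a regular sequence in $A$ and $I$ is radical.
  \item[(b)] If $2j < m+n$, then $A/I$ is a normal domain.
  \item[(c)] For every $j$, each component of $\Spec A/I$ has
    codimension at least $\min\{j, (m+n)/2\}$.
  \end{enumerate}
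\end{theorem}

\noindent
The threshold cannot be raised.  When $m$ and $n$ are odd, the odd
Laurent polynomials of the form~\eqref{e:affine} make up a linear
subspace of codimension $N/2$ on which every odd power has zero
constant term.  Hence, no $N/2+1$ odd powers yield a regular sequence.
Part~(b) also needs its strict inequality, because
$\cst{f^2} = x_0^2+2$ when $m=n=1$.

Theorem~\ref{t:main} makes the Eulerian numbers appear without any
conjectural input.  Let $X(m,n)$ be the toric variety of
\cite[\S2.2]{ESV}, recalled in \S\ref{s:proofs}, and let
$D_{-m}, \dotsc, D_n$ be its torus-invariant divisors.

\begin{corollary}
  \label{c:class}
  If $2j < m+n$, then the Laurent polynomials of the
  form~\eqref{e:affine} satisfying $\cst{f^1} = \dotsb = \cst{f^j} = 0$
  sweep out an irreducible subvariety of codimension $j$ in $X(m,n)$.
  The class of its closure in the rational Chow ring is
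  \[
  \sum_{i = \max\{1,\, j-n+1\}}^{\min\{j,\,m\}} \eulerian{j}{i-1} \,
  D_{-i+1} D_{-i+2} \dotsb D_{j-i} \, .
  \]
\end{corollary}

We do not prove Conjecture~\ref{c:sturmfels} in general.  However, we
do prove it for infinitely many of the sparse families studied in
\cite[\S3]{ESV}.  Suppose that $d$ divides $m+n$, that $\gcd(m,d)=1$,
and that $r := (m+n)/d \geq 2$.  Consider
\begin{equation}
  \tag{$\clubsuit$}
  \label{e:sparse}
  f(z) := z^{-m} + y_1 \, z^{-m+d} + \dotsb + y_{r-1} \, z^{n-d} + z^n .
\end{equation}

\begin{theorem}
  \label{t:sparse}
  Let $f$ have the form~\eqref{e:sparse}, and assume that $d$ is
  divisible by a prime power that is at least $mr$.  Then
  $\cst{f^1}, \dotsc, \cst{f^{N}}$ generate the unit ideal in
  $\CC[y_1, \dotsc, y_{r-1}]$.  Moreover, the monomials
  $y_1^{a_1} \dotsb y_{r-1}^{a_{r-1}}$ with $0 \leq a_i < m$ form a
  basis for the quotient by
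  $\langle \cst{f^1}, \dotsc, \cst{f^{N-1}} \rangle$.
\end{theorem}

\noindent
For fixed $m$ and $r$, the assumption excludes only divisors of
$\operatorname{lcm}(1, \dotsc, mr)$.  Thus, the theorem covers families
in which $m$, $n$, and the number of terms are all arbitrarily large.
The size $m^{r-1}$ of the basis is the generalized Eulerian number that
\cite[Proposition~5]{ESV} obtains for general equations.

The proof of Theorem~\ref{t:main} occupies \S\ref{s:proof}.  It rests
on the observation that a power of $f$ cannot have a long gap around
its constant term.  This forces every nontrivial linear combination of
constant terms to have finitely many critical points, up to rescaling
$z$.  We then bound the locus where the Jacobian drops rank, in the
manner familiar from Birch's work on systems of forms~\cite{Birch}.
Theorem~\ref{t:sparse} is proved in \S\ref{s:sparse} by reduction
modulo a prime.  In \S\ref{s:open}, we answer the question about
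Hilbert functions in \cite[\S4.2]{ESV} and describe what remains.

\section{Critical Loci}
\label{s:proof}

\noindent
After passing to a homogeneous setting in \S\ref{s:homogeneous}, we
study the critical points of a single combination of constant terms in
\S\ref{s:gaps}.  The dimension count is in \S\ref{s:dimension}, and
\S\ref{s:proofs} deduces Theorem~\ref{t:main} and
Corollary~\ref{c:class}.  The distinct positive integers
$k_1, \dotsc, k_j$ are fixed throughout.

\subsection{Homogenization}
\label{s:homogeneous}

Regard $\AA^{N+1}$ as the space of Laurent polynomials
$F = \sum_{a=-m}^{n} x_a z^a$, and grade its coordinate ring
$S := \CC[x_{-m}, \dotsc, x_n]$ by $\deg(x_a) := (1,a)$.  The
polynomial $c_k := \cst{F^k}$ has degree $(k,0)$.  The subring
$R := \bigoplus_k S_{(k,0)}$, graded by $k$, is the ring of invariants
for the $\CC^*$-action $F(z) \mapsto F(\xi z)$.  It is a finitely
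generated domain of dimension $N$, and it is Cohen--Macaulay by
\cite{Hochster}.  As for any reductive group, the quotient map
$\pi \colon \AA^{N+1} \to \Spec R$ is surjective, sends closed
invariant sets to closed sets, and has exactly one closed orbit in each
fibre.  Let $o$ be the vertex of the cone $\Spec R$.

There are three kinds of points in $\AA^{N+1}$.
\begin{itemize}
\item We call $F$ \emph{null} if it lies in $z\,\CC[z]$ or in
  $z^{-1}\CC[z^{-1}]$.  The null points form $\pi^{-1}(o)$, since at
  any other point one of the invariants $x_0$ or $x_{-a}^b x_b^a$, with
  $a,b>0$, is nonzero.
\item We call $F$ \emph{two-sided} if both a negative and a positive
  exponent occur in it.  These points form an open set $U$.  Their
  orbits are closed curves, so each nonempty fibre of $\pi|_U$ is a
  single orbit.
\item Every remaining $F$ is a polynomial in $z$ or in $z^{-1}$ with
  $x_0 \neq 0$.  It satisfies $c_k(F) = x_0^k \neq 0$.
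\end{itemize}
Let $Z \subseteq U$ and $V \subseteq \Spec R$ be the subschemes defined
by $c_{k_1}, \dotsc, c_{k_j}$.  By the list above, the common zeros of
these polynomials in $\AA^{N+1}$ are the null points together with the
points of $Z$.  Therefore, $\pi$ maps $Z$ onto $V \setminus \{o\}$ and
its fibres are single orbits.

To return to $A$, let $U^\circ \subseteq U$ be the open set where
$x_{-m} x_n \neq 0$, and set $Z^\circ := Z \cap U^\circ$.  The map
$(\CC^*)^2 \times \Spec A \to U^\circ$ given by
$(\lambda, \xi, f) \mapsto \lambda f(\xi z)$ is the finite \'etale
cover obtained by adjoining a root of $\xi^N = x_n/x_{-m}$.  It pulls
$c_k$ back to $\lambda^k \cst{f^k}$.  Hence, it restricts to a
surjective finite \'etale map
\begin{equation}
  \tag{$\heartsuit$}
  \label{e:cover}
  (\CC^*)^2 \times \Spec A/I \longrightarrow Z^\circ .
\end{equation}

\subsection{Gaps}
\label{s:gaps}

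Write $\partial_a$ for $\partial/\partial x_a$.  The next lemma is the
only place where we use the specific coefficients of $c_k$.

\begin{lemma}
  \label{l:gap}
  Let $k \geq 1$.  If $\partial_a c_k(F) = 0$ for all
  $-m \leq a \leq n$, then $F$ is null.
\end{lemma}

\begin{proof}
  Set $H := F^{k-1}$.  Since $\partial_a c_k(F) = k \cst{z^a H}$, the
  hypothesis says that $H$ has no term $z^i$ with $-n \leq i \leq m$.
  In particular $\cst{H} = 0$, so $k \geq 2$ and $F$ is either null or
  two-sided.  Suppose that it is two-sided.  The extreme terms of $H$
  are powers of the extreme terms of $F$, so $H = H_- + H_+$ where both
  summands are nonzero, all exponents in $H_-$ are less than $-n$, and
  all exponents in $H_+$ are greater than $m$.

  With $\theta := z \, d/dz$, consider the linear operator
  \[
  L(G) := F \, \theta G - (k-1) \, G \, \theta F = F H \, \theta(G/H) .
  \]
  The second expression shows that $L(H_-) + L(H_+) = L(H) = 0$.  The
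  first shows that $L(H_+)$ has only positive exponents and that
  $L(H_-)$ has only negative ones.  Consequently $L(H_+) = 0$, which
  means that $H_+/H$ is constant.  This is impossible, because $H_+$
  and $H_-$ are nonzero and have disjoint supports.
\end{proof}

\begin{lemma}
  \label{l:finite}
  Let $c := t_1 c_{k_1} + \dotsb + t_j c_{k_j}$ where the complex
  numbers $t_i$ are not all zero.  The set of critical points of $c$ in
  $U$ has dimension at most $1$.
\end{lemma}

\begin{proof}
  Let $k$ be the largest $k_i$ with $t_i \neq 0$, and rescale $c$ so
  that the coefficient of $c_k$ is $1$.  Let $J$ and $J'$ be the
  $S$-ideals generated by the partial derivatives of $c_k$ and of $c$
  respectively.  By Lemma~\ref{l:gap} and the Nullstellensatz, every
  homogeneous element of $R$ of positive degree has a power in $J$.
  Since $R$ is finitely generated, there is an integer $\ell_0$ such
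  that $R_\ell \subseteq J$ for all $\ell \geq \ell_0$.

  Take $u \in R_\ell$ with $\ell \geq \ell_0$.  As $\partial_a c_k$ has
  degree $(k-1,-a)$, we may write $u = \sum_a u_a \, \partial_a c_k$
  where $u_a$ has degree $(\ell-k+1,a)$.  It follows that
  \[
  u - \sum_a u_a \, \partial_a c = \sum_a u_a \, \partial_a (c_k - c)
  \in \bigoplus_{i < \ell} R_i \, .
  \]
  By induction on $\ell$, the ring $R/(R \cap J')$ is spanned by the
  elements of degree less than $\ell_0$, so it is finite-dimensional.
  Thus, $\pi$ maps the critical points of $c$ to a finite set.  The
  lemma follows because the fibres of $\pi|_U$ have dimension at most
  $1$.
\end{proof}

\subsection{Dimension Count}
\label{s:dimension}

For $e \geq 1$, let $\Delta_e \subseteq U$ be the closed set on which
the differentials $dc_{k_1}, \dotsc, dc_{k_j}$ span a space of
dimension at most $j-e$.

\begin{lemma}
  \label{l:rank}
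  If $\Delta_e$ is nonempty, then $\dim \Delta_e \leq j+1-e$.
\end{lemma}

\begin{proof}
  Consider the incidence variety
  \[
  \Gamma := \Bigl\{ (t,F) \in (\AA^j \setminus \{0\}) \times U \Bigm|
  \textstyle\sum_i t_i \, dc_{k_i}(F) = 0 \Bigr\} .
  \]
  By Lemma~\ref{l:finite}, the fibres of the first projection have
  dimension at most $1$, so $\dim \Gamma \leq j+1$.  The fibre of the
  second projection over each point of $\Delta_e$ has dimension at
  least $e$.  Hence $\dim \Delta_e + e \leq j+1$.
\end{proof}

\begin{proposition}
  \label{p:Z}
  The scheme $Z$ has the following properties.
  \begin{enumerate}
  \item[(i)] Each component has dimension at most
    $\max\{N+1-j, \, N/2+1\}$.
  \item[(ii)] If $2j \leq N$, then $Z$ is nonempty, reduced, and of
    pure dimension $N+1-j$, and $Z^\circ$ is dense in $Z$.
  \item[(iii)] If $2j < N$, then $Z$ is normal and irreducible.
  \end{enumerate}
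\end{proposition}

\begin{proof}
  (i) Suppose that a component $Y$ of $Z$ has dimension $N+1-j+e$ with
  $e \geq 1$.  At every point of $Y$, the Zariski tangent space of $Z$
  has at least this dimension, so $Y \subseteq \Delta_e$.
  Lemma~\ref{l:rank} gives $\dim Y \leq j+1-e$.  Adding this to
  $\dim Y = N+1-j+e$ yields $2 \dim Y \leq N+2$.

  (ii) The scheme $V$ contains $o$ and has dimension at least
  $N-j \geq 1$, so $Z$ is nonempty.  Since $N/2+1 \leq N+1-j$, part~(i)
  and Krull's height theorem show that $Z$ has pure dimension $N+1-j$.
  It is therefore a complete intersection in $U$, and in particular
  Cohen--Macaulay.  By the Jacobian criterion, $Z$ is smooth away from
  $\Delta_1$.  Lemma~\ref{l:rank} now shows that its singular locus has
  codimension at least $N+1-2j \geq 1$.  A generically reduced
  Cohen--Macaulay scheme is reduced.

  If $n=1$, then $x_n$ has no zeros on $U$.  If $n \geq 2$, then the
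  subscheme of $Z$ defined by $x_n$ is the scheme $Z$ attached to the
  pair $(m,n-1)$.  By part~(i) for that pair, its dimension is at most
  $\max\{N-j, \, (N+1)/2\}$, which is less than $N+1-j$.  Thus, $x_n$
  does not vanish on any component of $Z$.  The same is true of
  $x_{-m}$ by symmetry, so $Z^\circ$ is dense.

  (iii) The singular locus now has codimension at least $2$, so $Z$ is
  normal by Serre's criterion.  It remains to prove that $Z$ is
  connected.  By part~(ii), the cone $V$ has dimension $N-j \geq 2$.
  Since $R$ is Cohen--Macaulay, so is $V$.  Hartshorne's connectedness
  theorem~\cite[Theorem~18.12]{Eisenbud} implies that the punctured
  spectrum of its local ring at $o$ is connected.  Every component of
  $V$ passes through $o$, so $V \setminus \{o\}$ is connected too.

  The connected components of $Z$ are $\CC^*$-invariant, so their
  images under $\pi$ are disjoint.  The closure in $\AA^{N+1}$ of such
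  a component adds only null points, so each image is closed in
  $V \setminus \{o\}$.  These images cover $V \setminus \{o\}$, and
  hence there is just one component.
\end{proof}

\subsection{Dehomogenization}
\label{s:proofs}

We now transfer Proposition~\ref{p:Z} along the
cover~\eqref{e:cover}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Since $\dim A = N-1$ and \eqref{e:cover} is finite \'etale, part~(c)
  follows from Proposition~\ref{p:Z}(i).  When $2j \leq N$,
  Proposition~\ref{p:Z}(ii) shows that $I$ is a proper radical ideal of
  height $j$.  The same holds for each initial segment of
  $k_1, \dotsc, k_j$.  As $A$ is Cohen--Macaulay, the generators of $I$
  form a regular sequence.  This proves part~(a).

  Assume that $2j < N$.  By Proposition~\ref{p:Z}(iii), the ring $A/I$
  is normal, and it suffices to show that the source of \eqref{e:cover}
  is irreducible.  Since $N \geq 3$, after replacing $z$ by $z^{-1}$ if
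  necessary, we may assume that $n \geq 2$.  Let $Z'$ be the subscheme
  of $Z$ defined by $x_n$.  Because $2j \leq N-1$,
  Proposition~\ref{p:Z}(ii) applies to the pair $(m,n-1)$.  It shows
  that $Z'$ is a nonempty reduced divisor in $Z$ and that $x_{-m}$ does
  not vanish on any of its components.  Hence, $x_n/x_{-m}$ is a
  uniformizer in the local ring of $Z$ at a generic point of $Z'$.  By
  Eisenstein's criterion, $\xi^N - x_n/x_{-m}$ is irreducible over the
  function field of $Z$.  This proves part~(b).
\end{proof}

The toric variety $X(m,n)$ is the quotient of an open subset of
$\AA^{N+1}$ by the $(\CC^*)^2$-action $F(z) \mapsto \lambda F(\xi z)$.
This subset consists of those $F$ in which both a negative and a
nonnegative exponent occur.  The divisor $D_a$ is the image of the
hyperplane $x_a = 0$.

\begin{proof}[Proof of Corollary~\ref{c:class}]
  Take $k_i = i$.  On the open subset just described, the polynomials
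  $c_1, \dotsc, c_j$ define the scheme $Z$.  By Proposition~\ref{p:Z},
  its image $W$ in $X(m,n)$ is irreducible of codimension $j$, and $W$
  is the closure of the image of $Z^\circ$.

  A point $F$ has a nontrivial stabilizer only if its exponents all lie
  in one residue class modulo some $d \geq 2$.  Such points fill
  finitely many linear subspaces of dimension at most
  $N/2+1 < \dim Z$.  Therefore, the action is free at a general point
  of $Z$.  Since $Z$ is reduced, the hypersurfaces $c_i = 0$ meet
  transversally at a general point of $W$, where $X(m,n)$ is smooth.
  The $i$-th hypersurface has class $iD_0$, because $c_i/x_0^i$ is a
  rational function on $X(m,n)$.  Thus $[W] = j! \, D_0^{\,j}$.  By
  \cite[\S2.3 and Lemma~3]{ESV}, this class equals
  $\sum_{i=1}^{j} \eulerian{j}{i-1} D_{-i+1} \dotsb D_{j-i}$, where the
  terms with $i > m$ or $j-i \geq n$ are zero.
\end{proof}

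\section{Sparse Laurent Polynomials}
\label{s:sparse}

\noindent
This section is devoted to Theorem~\ref{t:sparse}.  Let $p^e$ be a
prime power dividing $d$ with $p^e \geq mr$.  Since $\gcd(m,d) = 1$,
the prime $p$ does not divide $m$.  Grade the ring
$\Lambda := \ZZ_{(p)}[y_1, \dotsc, y_r]$ by $\deg(y_i) := i$, and set
$g(x) := 1 + y_1 x + \dotsb + y_r x^r$.  The Laurent
polynomial~\eqref{e:sparse} is $z^{-m} g(z^d)$ with $y_r = 1$.  The
constant term of the $k$-th power of $z^{-m} g(z^d)$ is zero unless $d$
divides $k$.  For $k = id$, it equals
\[
b_i := [x^{mi}] \, g(x)^{di} \in \Lambda ,
\]
which is homogeneous of degree $mi$.  So we must study
$b_1, \dotsc, b_r$.

These polynomials all vanish modulo $p$, so we first replace them by
better generators.  The idea, used in the one-variable argument of
\cite{DvdK}, is to encode the constant terms by the small roots of
$1 - tf$.  Write $g(x) = \prod_{i=1}^{r} (1 + \alpha_i x)$, so that
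$y_i$ is the elementary symmetric function
$e_i(\alpha_1, \dotsc, \alpha_r)$.  Let
$E_i \in \ZZ[y_1, \dotsc, y_r]$ be the polynomial that expresses
$e_i(\alpha_1^m, \dotsc, \alpha_r^m)$.

\begin{lemma}
  \label{l:norm}
  There exist $w_1, \dotsc, w_r \in \Lambda$, with $w_i$ homogeneous of
  degree $mi$, such that for $1 \leq i \leq r$ we have
  $w_i \equiv \pm E_i \pmod{p}$ and
  $\langle w_1, \dotsc, w_i \rangle = \langle b_1, \dotsc, b_i \rangle$
  in $\QQ[y_1, \dotsc, y_r]$.
\end{lemma}

\begin{proof}
  For a power series $u(s)$, set
  $\Nm(u) := \prod_{\zeta^m = 1} u(\zeta s)$.  This is a power series
  in $s^m$.  Its coefficient of $s^\ell$ is a universal polynomial,
  with integer coefficients, in the coefficients of
  $s^0, \dotsc, s^\ell$ in $u$.

  Because $p$ does not divide $m$, the series $h := g^{1/m}$ has
  coefficients in $\Lambda$.  Hence, so does the unique series
  $x(s) = s + \dotsb$ satisfying $x(s) = s \, h(x(s))^d$.  Define
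  $w_i \in \Lambda$ by
  \[
  \Nm\bigl( g(x(s)) \bigr) = 1 + \sum_{i \geq 1} w_i \, s^{mi} .
  \]
  Lagrange inversion~\cite[\S5.4]{EC2} gives
  \[
  [s^{mi}] \log g(x(s))
  = \frac{1}{mi} \, [x^{mi-1}] \, \frac{g'(x)}{g(x)} \, h(x)^{dmi}
  = \frac{1}{mi \cdot di} \, [x^{mi-1}] \, \bigl( g(x)^{di} \bigr)'
  = \frac{b_i}{di} \, .
  \]
  Summing over the $m$-th roots of unity, we obtain
  \[
  1 + \sum_{i \geq 1} w_i \, s^{mi}
  = \exp \Bigl( \sum_{i \geq 1} \frac{m \, b_i}{di} \, s^{mi} \Bigr) .
  \]
  Thus, $w_i$ is homogeneous of degree $mi$, and it differs from
  $m b_i/(di)$ by an element of $\langle b_1, \dotsc, b_{i-1} \rangle$.
  This proves the equality of ideals.

  Since $p^e$ divides $d$, we have $h^d \equiv 1$ modulo
  $\langle p, x^{p^e} \rangle$.  As $p^e \geq mr$, it follows that
  $x(s) \equiv s$ modulo $\langle p, s^{mr+1} \rangle$.  Modulo the
  same ideal, $\Nm\bigl( g(x(s)) \bigr)$ is therefore congruent to
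  \[
  \Nm\bigl( g(s) \bigr)
  = \prod_{i=1}^{r} \bigl( 1 + (-1)^{m+1} \alpha_i^m s^m \bigr)
  = 1 + \sum_{i=1}^{r} (-1)^{(m+1)i} E_i \, s^{mi} . \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
  Order the monomials in $y_1, \dotsc, y_r$ by comparing their
  lexicographic leading monomials in $\alpha_1, \dotsc, \alpha_r$.
  This is a monomial order.  The leading term of
  $e_i(\alpha_1^m, \dotsc, \alpha_r^m)$ is
  $(\alpha_1 \dotsb \alpha_i)^m$, so the initial term of $E_i$ is
  $y_i^m$, over $\FF_p$ as well as over $\QQ$.

  By Lemma~\ref{l:norm}, the ring
  $\Lambda/\langle p, w_1, \dotsc, w_r \rangle$ is spanned by the
  monomials whose exponents are all less than $m$.  Each graded piece
  of $\Lambda/\langle w_1, \dotsc, w_r \rangle$ is a finitely generated
  $\ZZ_{(p)}$-module, so Nakayama's lemma shows that the same monomials
  span this ring.  Hence, the only common complex zero of
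  $b_1, \dotsc, b_r$ is the origin.  In particular, there is none with
  $y_r = 1$, which is the first assertion.

  In the same way, the $m^{r-1}$ monomials in the statement span
  $\CC[y_1, \dotsc, y_r]/\langle b_1, \dotsc, b_{r-1}, y_r \rangle$.
  This ring is thus a graded complete intersection, and its dimension
  as a vector space is
  \[
  \frac{m \cdot 2m \dotsb (r-1)m \cdot r}{1 \cdot 2 \dotsb r} = m^{r-1} .
  \]
  So the monomials form a basis for it.  Since $y_r$ is a
  nonzerodivisor on
  $\CC[y_1, \dotsc, y_r]/\langle b_1, \dotsc, b_{r-1} \rangle$, they
  also form a basis for the latter ring as a free $\CC[y_r]$-module.
  Setting $y_r = 1$ gives the second assertion.
\end{proof}

\section{Further Questions}
\label{s:open}

\subsection{Combinatorics}
\label{s:comb}

In \cite[\S4.2]{ESV}, the authors ask whether a certain Hilbert
function always sums to an Eulerian number.  The Cohen--Macaulay
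property of $R$ shows that it does.  Our proof uses the classical fact
that the hypersimplex
$\{ \lambda \in [0,1]^N \mid \lambda_1 + \dotsb + \lambda_N = m \}$ has
normalized volume $\eulerian{N-1}{m-1}$; see \cite{Stanley77}, and see
\cite{Liu} for the link between such volumes and the present problem.

\begin{proposition}
  \label{p:hilbert}
  If $g_k$ is a general element of $S_{(k,0)}$ for $1 \leq k \leq N$,
  then
  \[
  \sum_{k \geq 0} \dim_\CC \bigl( S/\langle g_1, \dotsc, g_N \rangle
  \bigr)_{(k,0)} = \eulerian{m+n-1}{m-1} .
  \]
\end{proposition}

\begin{proof}
  The left side is the dimension of
  $R/\langle g_1, \dotsc, g_N \rangle$.  We first check that the $g_k$
  form a system of parameters for $R$.  This is an open condition, so
  one example suffices.  Take $g_1 := x_0$ and, for $k \geq 2$, take
  $g_k := \sum x_{-a}^b x_b^a$, summed over $1 \leq a \leq m$ and
  $1 \leq b \leq n$ with $a+b = k$.  If $F$ is two-sided with extreme
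  exponents $-a$ and $b$, then exactly one term of $g_{a+b}$ is nonzero
  at $F$.  Hence, all common zeros are null, as required.

  Since $R$ is Cohen--Macaulay, the dimension in question equals
  $N! \, \lim_{t \to 1} (1-t)^N H_R(t)$, where $H_R$ is the Hilbert
  series.  To a monomial $x_{a_1} \dotsb x_{a_k}$ in $R_k$, associate
  the integers $\lambda_\ell := \#\{ i \mid a_i \geq \ell \}$ for
  $-m < \ell \leq n$.  This gives a bijection onto the weakly
  decreasing vectors in $\{0, \dotsc, k\}^N$ with sum $mk$, and so onto
  the orbits of the symmetric group on the lattice points in the $k$-th
  dilate of the hypersimplex.  Only $O(k^{N-2})$ of these lattice
  points have a repeated coordinate.  Therefore,
  \[
  \dim_\CC R_k = \frac{1}{N!} \eulerian{N-1}{m-1} \frac{k^{N-1}}{(N-1)!}
  + O(k^{N-2}) ,
  \]
  and the limit is $\frac{1}{N!} \eulerian{N-1}{m-1}$.
\end{proof}

\noindent
The other question in \cite[\S4.2]{ESV} asks for an explicit basis
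indexed by permutations.  Theorem~\ref{t:sparse} supplies an explicit
basis in the sparse cases that it covers, but we do not have one for
$d = 1$.

\subsection{Regular sequence}
\label{s:regseq}

The example following Theorem~\ref{t:main} shows that any argument
reaching beyond $N/2$ must use the choice of powers.  For the first $j$
powers, $\Delta_1$ consists of the two-sided $F$ for which some nonzero
polynomial $Q$ of degree less than $j$ has the property that $Q(F)$
contains no term $z^i$ with $-n \leq i \leq m$.  Our proof bounds the
dimension of $\Delta_1$ without using the equations of $Z$.  This
suggests two questions.
\begin{itemize}
\item Is there a constant $\varepsilon > 0$ such that, for the first
  $j$ powers, $\dim (Z \cap \Delta_1) \leq (1-\varepsilon) j + O(1)$?
  This would extend Theorem~\ref{t:main}(a) to
  $j \leq N/(2-\varepsilon) - O(1)$.
\item Do $\cst{f^1}, \dotsc, \cst{f^{N-1}}$ have only finitely many
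  common zeros?  Theorem~\ref{t:main}(c) shows that their zero set, and
  hence the set of counterexamples to Conjecture~\ref{c:sturmfels}, has
  dimension at most $N/2 - 1$.
\end{itemize}

\raggedright
\end{document}
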